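\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}
\title{An Isomonodromy Cluster of Regular Singularities\\ Beyond All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an $N\times N$ linear ODE in which $r+1$ regular singularities merge under iteration of a
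Schlesinger transformation, the other singularities being arbitrary. Whenever a limit exists, the
iterates are exactly equal to the Borel sum of a series obtained from the limiting ODE by an algebraic
recursion. We prove that this series is resurgent, compute its Stokes automorphisms as rational maps of
the monodromy data, and determine when it converges. In particular, Kitaev's asymptotic formula for
$P_6\to P_5$ is replaced by an identity, valid under a necessary and sufficient condition on the monodromy.
In that case the divergence of the series is reduced to the divergence of Stirling's series.
\vspace{12pt}\\
{\bf Short title}: Isomonodromy Cluster Beyond All Orders
\end{abstract}

\section{Prelude}
Kitaev \cite{K} showed that a sixth Painlev\'e transcendent, subjected to a large number $n$ of Schlesinger
transformations and observed at a distance of order $1/n$ from a fixed singularity, is described by a fifth
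Painlev\'e transcendent. He also found the monodromy data of the latter. His theorems give the leading term
for generic monodromy. The purpose of this paper is to show that nothing is lost in the limit: for large
finite $n$ the sixth transcendent is recovered exactly from the fifth one. The proofs do not rely on the
results of \cite{K}.

\section{Introduction}
An isomonodromy cluster is a group of simple poles of a linear system $\Psi'=\cA(x)\Psi$ which approach each
other while the monodromy matrices stay fixed. If the exponents are fixed as well, the cluster behaves as one
regular singularity; this case was treated by Jimbo \cite{J}. To produce an irregular singularity the exponents
must grow. They can change only by integers, so the small parameter $\ve$ runs through a sequence $\ve_n$.

In \cite{K} this was carried out for two poles of a $2\times2$ system. The theorem on the first limit
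$P_6\to P_5$ gives the residues of $\cA$ with an error $\cO(\ve_n)$. It assumes that an entry of a monodromy
matrix is nonzero, that the monodromy around the cluster is nonresonant, that the solution is not classical, and that
the inverse monodromy problems are solvable both for large $n$ and in the limit. The second limit of \cite{K}
is shown there to be equivalent to the first one for the Painlev\'e and $\tau$-functions, and is extended to
Garnier systems.

The passage from monodromy to Stokes data was later studied by Horrobin \cite{H}, by Klime\v s \cite{Kl2},
and, for general wild character varieties, by Hiroe and Yamakawa \cite{HY}. Barhoumi, Lisovyy, Miller and
Prokhorov \cite{BLMP} proved a limit theorem of the same kind for $P_3(D_6)\to P_3(D_8)$ by Riemann--Hilbert
analysis. Limits of conformal block expansions of the $\tau$-functions are taken in \cite{LNR,NN}. For the special
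solutions arising in random matrix theory, the first corrections to the limit are known to be given by
differential operators applied to the leading term; see \cite{FS}.

Two works on summability are closest to ours. Lambert and Rousseau \cite{LR} treat the direct problem. They start
from a linear system which is analytic in the unfolding parameter, and prove that its unfolded Stokes matrices can be
chosen summable. We borrow their idea of comparing two presentations of one monodromy group and applying the
Ramis--Sibuya theorem. We also use the description of unfolded Stokes data by flags from \cite{HLR,HR}.
Klime\v s \cite{Kl1} normalizes the confluent $P_6$ system near its centre manifold at $t_5=\infty$, and represents the
normalizing map by a Borel integral in the two small variables $1/t_5$ and $\ve$. Here the monodromy is
prescribed, the time is finite, and no smallness of the solution is assumed.

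We address the following questions. {\it What are the higher terms in Kitaev's asymptotics? Does the
series converge? Does it determine the solution for finite $n$?} We answer them for $N\times N$ systems, for
clusters of $r+1$ points, and for an arbitrary background (Theorem~\ref{th:1}):
\begin{enumerate}
\item All terms are polynomial in the coefficients of the limiting ODE.
\item The $n$-th Schlesinger iterate \emph{equals} the Borel sum of the series at $\ve=\ve_n$. This holds
as soon as the iterates have one bounded subsequence.
\item The Borel transform continues along every path avoiding $2\pi i\Z$. Neighbouring Borel sums differ by an explicit
rational transformation of the Stokes data.
\item The series for $\Psi$ converges only if all Stokes matrices of the limiting ODE are trivial.
\end{enumerate}
The setting includes $P_6\to P_5$, $P_5\to P_3$, and the direct passages $P_6\to P_4$ and $P_6\to P_2$. For
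$P_6\to P_5$ we obtain more (Theorem~\ref{th:2}). The $\tau$-function is summable also at the poles of the limiting
solution, and the Stokes phenomenon is resolved by a gamma function. The series for the sixth transcendent
converges precisely when $[M_0,M_t]=0$ or $[M_1,M_\infty]=0$.

We do not treat limits whose leading matrix has multiple eigenvalues. For the exceptional monodromy data we
prove that the iterates are unbounded, but do not find their asymptotics.

Section~\ref{sec:setting} fixes the notation and states the two inverse monodromy problems.
Section~\ref{sec:formal} constructs the formal series. Section~\ref{sec:exact} contains the general theorem, and
Section~\ref{sec:P6} the case of $P_6$. The facts about triangular forms of the monodromy matrices are proved in the
Appendix.

\section{The Cluster and Its Limit as Isomonodromy Deformations}
\label{sec:setting}
Fix $N\ge2$, $r\ge1$, and $\Lambda=\diag(\lambda_1,\dots,\lambda_N)$ with integers $\lambda_1>\dots>\lambda_N$.
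For $k\in\Z$ let $B_k\subset{\rm GL}(N,\C)$ be the group of lower ($k$ even) or upper ($k$ odd) triangular
matrices, and let $U_k$ be its unipotent subgroup. We regard a complete flag as a coset $F=KB_k$ and call $K$
\emph{adapted} to $F$. Two flags, cosets of $B_{k-1}$ and of $B_k$, are \emph{transversal} if some matrix is
adapted to both.

\step{The shape of the cluster.}
Take distinct $b_1,\dots,b_r\in\C\setminus\{0\}$ and nonzero integers $m_1,\dots,m_r$ such that
\begin{equation}\label{eq:f}
f(w)=\prod_{j=1}^r(1-b_jw)^{m_j}\qquad\text{satisfies}\qquad \ln f(w)=w^r+\cO(w^{r+1}).
\end{equation}
For example, $f=(1-w^r)^{-1}$. Equation~(\ref{eq:f}) means that $f'/f=rw^{r-1}/\prod(1-b_jw)$. Thus $f$ has order
$m_j$ at $1/b_j$ and order $m_0=-\sum_{j\ge1}m_j\ne0$ at $\infty$, and its critical values lie in $\{0,1,\infty\}$.

Let $\gamma_k$, $k\in\Z$, be the lift by $\ln f$ of the ray $(-1)^k\mathbb R_+$ which leaves $w=0$ with
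$\arg w=k\pi/r$. It ends at a pole of $f$ for even $k$ and at a zero for odd $k$. Let $\Omega_k$ be the sector at $0$ between
$\gamma_{k-1}$ and $\gamma_k$. Each component of $f^{-1}(\C\setminus[0,\infty))$ is mapped by $\ln f$ onto a
horizontal strip of height $2\pi$. Glue these components along the boundary lines which do not pass through $w=0$.
We find that the $2r$ curves $\gamma_k$ cut the sphere into $r$ simply connected \emph{strips}. Each of them
joins a zero to a pole and contains two of the $2r$ sectors.

Let $p(x)=\sum_{k=1}^rt_kx^k$ with $t_r=1$. The equations $\sum_jm_jb_j(\ve)^k=-kt_k\ve^{r-k}$, $1\le k\le r$,
have a Jacobian of Vandermonde type. Hence they define holomorphic functions $b_j(\ve)$ with $b_j(0)=b_j$.
Let $f_\ve$ be the corresponding product (\ref{eq:f}), and put
\begin{equation}\label{eq:zeta}
w=\ve x,\qquad \nu=\ve^{-r},\qquad \zeta(x)=\nu\ln f_\ve(\ve x)=p(x)+\cO(\ve x^{r+1}).
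\end{equation}
The cluster consists of the points $x_0=\infty$ and $x_j=1/(\ve b_j(\ve))$. We keep the names $\gamma_k$,
$\Omega_k$ for the slightly deformed curves and sectors in the $x$-plane. Given constant diagonal matrices
$\theta_0,\dots,\theta_r$, set $\theta=-\sum_{j=0}^r\theta_j$ and
\begin{equation}\label{eq:E}
L_j=\nu m_j\Lambda+\theta_j,\qquad
E=e^{\zeta\Lambda}x^\theta\prod_{j=1}^r(1-x/x_j)^{\theta_j},\qquad E_0=e^{p(x)\Lambda}x^\theta .
\end{equation}
The exponent of $E$ at $x_j$ is $L_j$, $0\le j\le r$. The local coordinate at $x_j$ is $s=x-x_j$, or $s=1/x$ for $j=0$.

\step{The background.}
Let $Y(x)$ be a holomorphic invertible matrix on the universal covering of $\{|x|>R_0\}$ with
$Y(xe^{2\pi i})=Y(x)M$, $M$ constant. We say that $\Psi$ \emph{has the background} $Y$ if $G=\Psi Y^{-1}$ extends
holomorphically and invertibly into $|x|\le R_0$. In applications $Y$ is any function with prescribed
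regular or irregular singularities and prescribed monodromy data in that disc. The positions and irregular types of these
singularities, together with $t_1,\dots,t_{r-1}$, are the isomonodromy times.

\step{The Schlesinger iterates.}
Fix $\nu_0\in\C$ and put $\ve_n=(\nu_0+n)^{-1/r}$. For each $j$ choose one of the curves $\gamma_k$ ending at $x_j$;
for $j=0$ call it $\gamma_{k_0}$. Choose also an invertible matrix $C_j$, an integer diagonal matrix $D_j$, and a
triangular matrix $T_j$, upper if $m_j>0$ and lower if $m_j<0$, with $D_j+\diag T_j=\nu_0m_j\Lambda+\theta_j$. We require that
$M$ and the matrices $C_je^{2\pi iT_j}C_j^{-1}$ satisfy the cyclic relation. They then define a monodromy
representation for the domain ${\cal D}=\{|x|>R_0\}\setminus\{x_1,\dots,x_r\}$.

\medskip\noindent
{\it Problem ${\rm F}_n$.} For $\ve=\ve_n$ find a multivalued holomorphic invertible matrix $\Psi_n$ on $\cal D$, with the
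background $Y$, such that along the chosen curves
\begin{equation}\label{eq:levelt}
\Psi_nC_j=H_j(s)\,s^{nm_j\Lambda+D_j}s^{T_j}\quad(0\le j\le r),\qquad \Psi_nC_0E^{-1}\to I\quad(x\to\infty),
\end{equation}
where $H_j$ is holomorphic and invertible at $s=0$.
\medskip

A solution is unique. We write $G_n=\Psi_nY^{-1}$ and $\cA_n=\Psi_n'\Psi_n^{-1}$, and consider only large $n$. Then
$s^{nm_j\Lambda+D_j}s^{T_j}s^{-L_j}-I$ vanishes to a high order, and $x_j$ is a simple pole of $\cA_n$ with exponents $L_j$.
Resonances are allowed. Replacing $n$ by $n+1$ in the exponents is a Schlesinger transformation \cite{JM}. So
$\Psi_n$ is the $n$-th transform of one isomonodromic family, evaluated at merging positions of the poles.

The columns $\Psi_nv$, $v\in\C^N$, are filtered by their order at $x_j$. Transporting this filtration along each
$\gamma_k$ that ends at $x_j$, we get flags $F_k\in{\rm GL}(N,\C)/B_k$. For the chosen curve $F_k=C_jB_k$, and for the others it
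is the image of this flag under a monodromy matrix. Thus the $F_k$ are determined by the data and do not depend on $n$.

\step{The limiting problem.}
By \emph{frames} we mean a sequence $K=(K_k)_{k\in\Z}$ of invertible matrices with
\begin{equation}\label{eq:frames}
S_k:=K_k^{-1}K_{k+1}\in U_k,\qquad MK_{k+2r}=K_ke^{2\pi i\theta}.
\end{equation}
A multivalued function $\Psi$ \emph{has the frames} $K$ if, for every strip, the functions $\Psi K_kE^{-1}$, continued
into the strip through its sectors $\Omega_k$, all coincide. This property is a prescription of the monodromy of $\Psi$,
because $\pi_1({\cal D})$ is generated by a circle around the background and by the loops through the strips.

Suppose that $F_{k-1}$ and $F_k$ are transversal for all $k$. By Proposition~\ref{prop:A1}, the monodromy of
Problem ${\rm F}_n$ is then given by unique frames with $F_k=K_kB_k$ and $K_{k_0}\in C_0U_{k_0}$. They are found by Gauss
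decompositions and do not depend on $n$.

\medskip\noindent
{\it Problem ${\rm F}_\infty$.} Find a holomorphic invertible matrix $\Psi^0=G^0Y$ with the background $Y$ such that,
for some formal series $\hat X=I+\cO(1/x)$ and all $k$,
\begin{equation}\label{eq:limit}
\Psi^0K_k\sim\hat XE_0,\qquad x\to\infty,\quad |\arg x-(k-\tfrac12)\pi/r|<\pi/r .
\end{equation}

This is the inverse monodromy problem of \cite{JMU} for an irregular point of Poincar\'e rank $r$ with the Stokes
matrices $S_k$. Take $N=2$ and $f=(1-w^r)^{-1}$. For $r=1$ we get $P_6\to P_5$ if the background consists of two regular
points, and $P_5\to P_3$ if it consists of one irregular point of rank one. For $r=2$ and one regular point we get
$P_6\to P_4$. For $r=3$ and $Y=I$ we get $P_6\to P_2$.

\section{The Formal Limit Transition}
\label{sec:formal}
Assume that Problem ${\rm F}_\infty$ is solvable. By Equations~(\ref{eq:zeta}) and (\ref{eq:E}), the matrix $E_0E^{-1}$ is
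holomorphic and bounded for $|\ve|\le c(1+|x|)^{-r-1}$. Hence
$$
E_0E^{-1}=I+\sum_{m\ge1}{\cal E}_m(x)\ve^m,
$$
where the ${\cal E}_m$ are explicit diagonal polynomials of degree at most $m(r+1)$. Let $[\,\cdot\,]_+$ be the polynomial part of
a Laurent series at infinity. Define polynomials $P_m(x)$, also of degree at most $m(r+1)$, by
\begin{equation}\label{eq:rec}
P_0=I,\qquad P_m=-\Big[\sum_{i<m}P_i\,\hat X{\cal E}_{m-i}\hat X^{-1}\Big]_+,
\end{equation}
and put
\begin{equation}\label{eq:series}
\hat P=\sum_{m\ge0}P_m\ve^m,\qquad \hat G=\hat PG^0=\sum_{m\ge0}G^{(m)}\ve^m,\qquad
\cB(\xi)=\sum_{m\ge1}G^{(m)}\frac{\xi^{m/r-1}}{\Gamma(m/r)} .
\end{equation}
Equation~(\ref{eq:rec}) is the usual dressing recursion of soliton theory. It says exactly that
\begin{equation}\label{eq:dress}
\hat P\hat XE_0E^{-1}=I+\cO(1/x)\quad\text{in every order in }\ve .
\end{equation}
The coefficients of $\hat X$ are polynomials in the Laurent coefficients of $\cA^0=(\Psi^0)'(\Psi^0)^{-1}$ at infinity.
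So are the coefficients of the $P_m$. In particular, the series
$$
\hat\cA=\hat P\cA^0\hat P^{-1}+\hat P'\hat P^{-1}
$$
is computed from the limiting ODE without any integration. It does not involve $\nu_0$.

\section{The Exact Transition}
\label{sec:exact}
For $l\in\Z/2r\Z$ let $V_l=\{\ve:|r\arg\ve-l\pi|<\pi\}$. On $V_l\cap V_{l+1}=\{l\pi<r\arg\ve<(l+1)\pi\}$ the quantity
$$
q=\exp\big(-2\pi i(-1)^l\nu\big)
$$
is exponentially small. Statements about a sector always refer to sufficiently small $\ve$ in an arbitrary closed subsector.

\begin{theorem}\label{th:1}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] There is an infinite set of $n$ for which Problem ${\rm F}_n$ is solvable and the matrices $\cA_n$ are uniformly
bounded on a circle $|x|=R_1>R_0$.
\item[\rm(b)] Consecutive flags $F_k$ are transversal, and Problem ${\rm F}_\infty$ is solvable.
\end{itemize}
If they hold, then the following is true, locally uniformly in $x\in\C$ and in the times.

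{\rm1.} The series $\cB(\xi)$ converges for $0<|\xi|<2\pi$. It continues into each half-plane $|\arg\xi-l\pi|<\pi/2$, with at most
exponential growth in closed subsectors. Thus $\hat G$ has a Borel sum $G^{[l]}(\ve;K)$ in each $V_l$. Problem ${\rm F}_n$ is
solvable for all large $n$, and
\begin{equation}\label{eq:main}
G_n=G^{[0]}(\ve_n;K)=G^0+\int_0^\infty e^{-(\nu_0+n)\xi}\,\cB(\xi)\,d\xi .
\end{equation}

{\rm2.} In $V_l\cap V_{l+1}$,
\begin{equation}\label{eq:bridge}
G^{[l]}(\ve;K)=G^{[l+1]}\big(\ve;\cR_l(q,K)\big),
\end{equation}
where $\cR_l$ is the rational map of Proposition~{\rm\ref{prop:A2}}, and $\cR_l(0,K)=K$.

{\rm3.} The function $\cB(\xi)$ continues analytically along every path in $\C\setminus2\pi i\Z$.

{\rm4.} The series $\hat G$ converges if and only if all $S_k=I$. The same is true for $\hat\cA$, provided that $Yh$, with $h$
constant, has the background $Y$ only for scalar $h$.
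\end{theorem}

\begin{remark}\label{rem:func}{\rm
The proof shows that assertions 1--3 also hold for any holomorphic function of $\ve$ and of finitely many values of $G$ and its
derivatives. In particular, they hold for the coefficients of $\cA_n$ at the singularities of the background, that is, for the
solution of the nonlinear isomonodromy equations. The proviso in assertion 4 is satisfied if the monodromy group of the
background is irreducible.}
\end{remark}

\begin{remark}{\rm
For $r=1$ the function $\cB$ is holomorphic and of exponential growth in the half-strip ${\rm Re}\,\xi>-1$,
$|{\rm Im}\,\xi|<\pi$. By N\"orlund's theorem \cite{DR}, the Laplace transform of such a function is the sum of its factorial series for large ${\rm Re}\,\nu$. So
for large $n$ we have the \emph{convergent} expansion
$$
G_n=G^0+\sum_{m\ge0}\frac{\sum_{i\le m}\genfrac{[}{]}{0pt}{}{m}{i}G^{(i+1)}}{\nu(\nu+1)\cdots(\nu+m)},\qquad\nu=\nu_0+n,
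$$
where $\genfrac{[}{]}{0pt}{}{m}{i}$ are the unsigned Stirling numbers of the first kind.}
\end{remark}

\begin{proof}
In Steps 1--7 we assume (b). We first solve the problem for all complex $\ve\in V_l$, keeping fixed the frames instead of the
monodromy. The data $Y$, $p$, $K$ may depend holomorphically on a parameter $z$ near $0$, subject to
Equation~(\ref{eq:frames}). Solvability of Problem ${\rm F}_\infty$ is assumed at $z=0$.

\step{1. Contours.}
Put $\psi=(l\pi-r\arg\ve)/2$. Then $\nu=(-1)^l|\nu|e^{2i\psi}$, and $\cos\psi\ge c>0$ in a closed subsector of $V_l$. Let
$\varpi=\prod_{j\ge1}(1-x/x_j)$. The function $\varpi\zeta'=p'+\cO(\ve)$ is a polynomial of degree $r-1$. Therefore the
critical values of $f_\ve$, other than $0$ and $\infty$, are $1+\cO(1/\nu)$. Moreover, for large $|x|$,
\begin{equation}\label{eq:slow}
\frac{d\ln x}{d\zeta},\quad\frac{d\ln(1-x/x_j)}{d\zeta},\quad\frac{dE}{d\zeta}E^{-1}-\Lambda
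\qquad\text{are}\qquad\cO\big(|x|^{-r}+|\ve|^r\big).
\end{equation}

Fix a large $\rho$, and consider the half-strip $\zeta\in(-1)^ke^{i\psi}\big([\rho,\infty)+i[-1,1]\big)$. The map
$\zeta\mapsto e^{\zeta/\nu}$ is injective on it, and its image avoids the critical values of $f_\ve$. So the half-strip lifts to the
$x$-plane, starting near $\arg x=(k\pi+\psi)/r$. We call the lift the $k$-th \emph{collar}, and denote its middle line by $\Gamma_k$.
The $2r$ collars are disjoint. On $\Gamma_k$ we have $\ln f_\ve\in(-1)^{k+l}e^{-i\psi}\mathbb R_+$. Turning this ray to the real axis
deforms $\Gamma_k$ into $\gamma_{k+l}$. From now on the sectors, the strips, and the words ``has the frames $K$'' refer to the curves
$\Gamma_k$, with $\Omega_k$ between $\Gamma_{k-1}$ and $\Gamma_k$. They depend on $l$, and for $l=0$ they agree with
Section~\ref{sec:setting}.

On a bounded set of $x$ one has $\ln|f_\ve|=\cO(1/\nu)$. Hence $|x|$ is large on a collar when $|\zeta|$ is large, uniformly for small
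$\ve$. Integrating (\ref{eq:slow}), we see that for every $\alpha>0$ and small $\ve$ the functions $x^{\pm1}$,
$(1-x/x_j)^{\pm1}$, $\zeta'$ and $(e^{-\zeta\Lambda}E)^{\pm1}$ are $\cO(e^{\alpha|\zeta|})$ on the collars. For an off-diagonal position
$(a,b)$ of $U_k$ we have $e^{(\lambda_a-\lambda_b)\zeta}=\cO(e^{-c|\zeta|})$ on the $k$-th collar. Consequently, for every $d$,
\begin{equation}\label{eq:decay}
(1+|\zeta'|)\,\|ES_k^{-1}E^{-1}-I\|\le {\rm const}_d\,|x|^{-d}
\end{equation}
on that collar, uniformly for small $\ve$ and $z$.

\step{2. The solution for complex $\ve$.}
We smooth out the jumps and solve a $\bar\partial$-problem, as in \cite{MM}. On the $k$-th collar let $\chi_k$ be a fixed smooth
function of the transversal coordinate ${\rm Im}((-1)^ke^{-i\psi}\zeta)$, equal to $0$ near the side of $\Omega_k$ and to $1$ near the side of
$\Omega_{k+1}$. Put
$$
\Phi_{out}=EK_k^{-1}\ \text{ in }\Omega_k,\qquad
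\Phi_{out}=E\big(I+\chi_k(S_k^{-1}-I)\big)K_k^{-1}\ \text{ on the $k$-th collar},
$$
and continue it through the strips. This is a smooth multivalued function. Its branches differ by constant right factors, and its
monodromy is the one prescribed by $K$.

Let $\Phi_{in}=G^0|_{z=0}\,Y$. Choose $R$ large, and then $\ve$ and $z$ small. By Equations~(\ref{eq:limit}) and (\ref{eq:decay}), in the
annulus $R\le|x|\le2R$ the single-valued matrix $\Delta=\Phi_{in}\Phi_{out}^{-1}-I$ satisfies $\Delta=\cO(R^{-1})$ and
$\bar\partial\Delta=\cO(R^{-3})$. Take a cutoff $\beta$ which equals $1$ near $|x|=R$ and $0$ near $|x|=2R$, with
$\nabla\beta=\cO(R^{-1})$. Let $\Phi$ be $\Phi_{in}$ for $|x|\le R$, $(I+\beta\Delta)\Phi_{out}$ in the annulus, and $\Phi_{out}$ for
$|x|\ge2R$. Then $W=(\bar\partial\Phi)\Phi^{-1}$ is single-valued, vanishes for $|x|\le R$, and satisfies
$\|W\|\le{\rm const}\cdot R|x|^{-3}$ with a constant independent of $R$. Therefore the operator in the equation
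\begin{equation}\label{eq:Z}
Z(x)=I-\frac1\pi\iint_\C\frac{Z(y)W(y)}{x-y}\,d^2y
\end{equation}
has norm $\cO(1/R)$ on continuous functions on the sphere. We obtain a continuous solution with $\|Z-I\|\le1/2$ and $Z(\infty)=I$.
Since $\bar\partial Z=-ZW$, the matrix
$$
\Psi^{[l]}=Z\Phi
$$
is holomorphic and invertible on $\cal D$. It has the background $Y$ and the frames $K$. The matrix $G^{[l]}:=\Psi^{[l]}Y^{-1}$ is
bounded for $|x|\le R$, uniformly in $\ve$ and $z$. The same construction with $\ve=0$ and $\zeta=p$ solves Problem ${\rm F}_\infty$ for
small $z$, holomorphically in $z$.

\step{3. Behaviour at the cluster, and holomorphy in $\ve$.}
Let $\Gamma_k$ end at $x_j$, and fix $\ve$. A punctured neighbourhood of $x_j$ is covered by the lift of a half-strip of width
$\cO(|\nu|)$ parallel to the $k$-th collar. There $\Psi^{[l]}K_k=ZEu$, where $u$ is a bounded $U_k$-valued function, and
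$EuE^{-1}\to I$. Thus, in this domain,
\begin{equation}\label{eq:end}
\Psi^{[l]}K_kE^{-1}\to Z(x_j),\qquad x\to x_j .
\end{equation}
Take $l=0$ and $\ve=\ve_n$. The matrix $\Psi^{[0]}C_js^{-T_j}s^{-nm_j\Lambda-D_j}$ is single-valued. It has an invertible limit by
(\ref{eq:end}), because $C_j\in K_kB_k$ for the chosen curve. The normalization in (\ref{eq:levelt}) follows from $Z(\infty)=I$. So
$\Psi^{[0]}$ solves Problem ${\rm F}_n$.

Call $\ve$ \emph{nonresonant} if the entries of each $L_j$ are distinct modulo $\Z$. The other values form a discrete set. For
nonresonant $\ve$ the monodromy around the end of $\Gamma_k$ has a unique eigenbasis $K_kJ_k$ with $J_k\in U_k$
(Proposition~\ref{prop:A1}). By (\ref{eq:end}),
\begin{equation}\label{eq:local}
\Psi^{[l]}K_kJ_kE^{-1}\ \text{ is holomorphic and invertible at $x_j$, and equals $I$ there if $j=0$.}
\end{equation}
By Liouville's theorem, the monodromy, the background and (\ref{eq:local}) determine $\Psi^{[l]}$. In other words, $\Psi^{[l]}$ is the
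normalized trivialization of a vector bundle on the sphere, glued from the flat bundle, the matrix $Y$, and the local models
$E(K_kJ_k)^{-1}$. The transition functions are holomorphic in $(\ve,z)$. In a holomorphic family of trivial bundles on the sphere the normalized
trivialization is holomorphic in the parameters \cite{Ma}. Hence $G^{[l]}$ is holomorphic in $(\ve,z)$ for nonresonant $\ve$.

Off the cluster points $W$ is continuous in $(\ve,z)$, and it is dominated by ${\rm const}\,(1+|x|)^{-3}$. So $Z$ is continuous in
$(\ve,z)$, and the resonant values are removable singularities. It follows also that $G^{[l]}$ does not depend on $R$, on the cutoffs, or
on the closed subsector.

\step{4. The asymptotic series of $G^{[l]}$ is $\hat G$.}
Fix $m$. Put ${\cal P}=\sum_{i\le m}P_i\ve^i$, $\varrho=|\ve|^{-1/(2r+2)}$, and $d=(r+1)(m+1)$, so that
$\varrho^{-d}=|\ve|^{(m+1)/2}$. In the disc $|x|\le\varrho$ we have ${\cal P}=I+\cO(|\ve|^{1/2})$. Insert
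$$
\frac1{x-y}=\sum_{i<d}\frac{y^i}{x^{i+1}}+\frac{(y/x)^d}{x-y}
$$
into (\ref{eq:Z}), and use (\ref{eq:decay}). On the arc of $|x|=\varrho$ lying in $\Omega_k$ and in the $k$-th collar we get
$$
\Psi^{[l]}K_kE^{-1}=I+\sum_{i=1}^dZ_i(\ve)x^{-i}+\cO(\varrho^{-d}),
$$
where the $Z_i$ are bounded and independent of $k$. By (\ref{eq:limit}) and (\ref{eq:dress}), the matrix ${\cal P}\Psi^0K_kE^{-1}$ has a
representation of the same form. The quotient of the two is $G^{[l]}({\cal P}G^0)^{-1}$, which is holomorphic in $|x|\le\varrho$. On the
circle it differs by $\cO(\varrho^{-d})$ from a function which is holomorphic outside the circle and equals $I$ at infinity. Cauchy's formula
gives
$$
G^{[l]}={\cal P}G^0+\cO\big(|\ve|^{(m+1)/2}\big)
$$
for bounded $x$. Since $m$ is arbitrary, $G^{[l]}\sim\hat G$. In particular, (b) implies (a).

\step{5. The Stokes relation and summability.}
In $V_l\cap V_{l+1}$ the value $\ve$ is nonresonant. Apply Steps 1--3, for the index $l+1$, to the family of frames $\cR_l(q,K)$, with $q$
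treated as a small parameter. By Proposition~\ref{prop:A2}, the two sides of (\ref{eq:bridge}) correspond to the same monodromy, the same
background and the same conditions (\ref{eq:local}). This proves (\ref{eq:bridge}). Its right-hand side is holomorphic and bounded in the
parameter $q$, so $G^{[l]}-G^{[l+1]}=\cO(q)$ for equal frames.

We use the Ramis--Sibuya theorem and Watson's lemma \cite{Ba} in the following form. Let bounded holomorphic functions on sectors covering a
punctured disc differ on the overlaps by $\cO(e^{-c|\ve|^{-r}})$. Then they have a common asymptotic series of Gevrey order $1/r$. On a
sector of opening greater than $\pi/r$ the function is the Borel sum of this series. Each $V_l$ has opening $2\pi/r$. So $\cB$ converges
near $0$, and it continues into $|\arg\xi-l\pi|<\pi/2$, with exponential growth, as the Hankel integral
$$
\cB_l[G](\xi)=\frac1{2\pi i}\int e^{\nu\xi}G^{[l]}\,d\nu .
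$$
The contour runs from $\infty e^{-i(l+1)\pi+i\eta}$ to $\infty e^{-i(l-1)\pi-i\eta}$, with a small $\eta>0$. Together with Steps 3 and 4,
this proves (\ref{eq:main}). The radius $2\pi$ is obtained in the next step.

\step{6. Continuation of the Borel transform.}
Equation~(\ref{eq:bridge}) plays the role of \'Ecalle's bridge equation \cite{E}. Consider all holomorphic families of frames $K(z)$ with
$K(0)=K$, in any number of variables. Let $\cal H$ be the linear span of the Taylor coefficients at $z=0$ of the collections
$\big(G^{[l]}(\ve;K(z))\big)_l$. The family $\cR_l(q,K(z))$ is of the same kind. Hence for $h\in\cal H$ and each $l$ there are
$h_0=h,h_1,h_2,\ldots\in\cal H$ such that, for every $k\ge0$,
\begin{equation}\label{eq:trans}
\delta_k:=h^{[l]}-\sum_{j=0}^kq^jh_j^{[l+1]}=\cO(q^{k+1})\quad\text{in }V_l\cap V_{l+1}.
\end{equation}
Take $l=0$; the other cases differ by a rotation. For a large $\nu_*$ with $\arg\nu_*=-\pi/2$ consider
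$$
\int_{\nu_*}^{\infty e^{i\pi/2}}\!e^{\nu\xi}h^{[0]}d\nu
+\sum_{j=0}^k\int_{\infty e^{-3i\pi/2}}^{\nu_*}\!e^{\nu(\xi-2\pi ij)}h_j^{[1]}d\nu
+\int_{\infty e^{-i\pi/2}}^{\nu_*}\!e^{\nu\xi}\delta_k\,d\nu .
$$
This expression is holomorphic in the whole strip $2\pi k<{\rm Im}\,\xi<2\pi(k+1)$. If ${\rm Re}\,\xi>0$, turn the second and third contours to
$\arg\nu=-\pi+\eta$. The expression becomes $2\pi i\,\cB_0[h]$. If ${\rm Re}\,\xi<0$, turn the first and third contours to $\arg\nu=-\eta$. We
find that $\cB_0[h]$ continues through this strip to
\begin{equation}\label{eq:cont}
\sum_{j=0}^k\cB_1[h_j](\xi-2\pi ij),
\end{equation}
which is holomorphic in the whole left half-plane.

For $k=0$ this says that the functions $\cB_l[G]$ glue together on $0<|\xi|<2\pi$, which completes assertion 1. Since $h_0=h$, the relations
(\ref{eq:trans}) can be solved recursively for $h^{[l+1]}$. The reflected argument then gives a formula like (\ref{eq:cont}) for the passage from $l+1$ to
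$l$. Consider finite sums of translates by $2\pi i\Z$ of the functions $\cB_l[h]$, with $l$ even in the right half-plane and odd in the left one. We have shown that
this class is preserved by continuation across any point of $i\mathbb R\setminus2\pi i\Z$. Assertion 3 follows.

Once (\ref{eq:bridge}) is known, Steps 5 and 6 use only this relation, boundedness, and holomorphy in $(\ve,z)$. These properties are preserved by
holomorphic substitutions and by integration over the times. This justifies Remark~\ref{rem:func}.

\step{7. Divergence.}
If all $S_k=I$, then $\cR_l(q,K)=K$. The $G^{[l]}$ glue into a bounded function on a punctured disc, and both series converge.

Conversely, if $\hat G$ converges, then $\Psi^{[0]}=\Psi^{[1]}$ for the frames $K$. If $\hat\cA$ converges, then $\Psi^{[1]}=\Psi^{[0]}h$ with
$h$ independent of $x$, and $h$ is scalar by the proviso. In both cases $\Psi^{[0]}$ has the frames $K$ for $l=0$ and also for $l=1$. By the last part of
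Proposition~\ref{prop:A2}, all $S_k=I$.

\step{8. Condition (a) implies (b).}
Let $n$ run through the set in (a). By (\ref{eq:levelt}), the matrix $x^{2-r}\varpi\,(\cA_n-E'E^{-1})$ is holomorphic for $|x|\ge R_1$, including infinity. It is
uniformly bounded by the maximum principle. By (\ref{eq:slow}), the matrix $\cA_n/\zeta'$ is then holomorphic and close to $\Lambda$ in a fixed domain
$R_2\le|x|\le\infty$, and it is diagonal at infinity. So it is diagonalized there by a holomorphic matrix $g_n=I+\cO(1/x)$, uniformly in $n$.
The diagonal matrix $g_n^{-1}\cA_ng_n$ has the residue $L_j$ at $x_j$, in the correct order, because $L_j/(\nu m_j)$ is close to $\Lambda$. Using the maximum
principle again, we see that $g_n^{-1}\Psi_n$ solves a system with the matrix
\begin{equation}\label{eq:prenormal}
E'E^{-1}+\cO(x^{-2}),\qquad|x|\ge2R_2,
\end{equation}
where the remainder is holomorphic and the estimate is uniform in $n$.

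Fix a large $\kappa$. Let $\ell_k$ be the level line $\arg f_\ve=(-1)^{k-1}\kappa/|\nu|$ passing through $\Omega_k$. It runs inside a strip from the end of
$\gamma_{k-1}$ to the end of $\gamma_k$, and it lies in $|x|\ge c\kappa^{1/r}$. In the coordinate $1/x$ it is an arc of a real algebraic curve of bounded
degree. Crofton's formula gives $\int_{\ell_k}|x|^{-2}|dx|=\cO(\kappa^{-1/r})$. By (\ref{eq:slow}), each ratio $|E_{aa}/E_{bb}|$, $a\ne b$, varies on $\ell_k$
monotonically between $0$ and $\infty$.

Write the integral equations of Levinson's theorem \cite[Ch.~3, \S8]{CL} for (\ref{eq:prenormal}): the $b$-th component of the $a$-th column is integrated from
the end where $|E_{bb}/E_{aa}|=\infty$, and from either end if $a=b$. The integral operators have norm $\cO(\kappa^{-1/r})$. We obtain a fundamental solution
$(I+\cO(\kappa^{-1/r}))E$ on $\ell_k$ whose first factor has limits at both ends. It is adapted to both flags, so $F_{k-1}$ and $F_k$ are transversal.

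The frames are therefore defined, and $\Psi_nK_kE^{-1}=(I+\cO(\kappa^{-1/r}))d_k$ on $\ell_k$, with constant diagonal matrices $d_k$. The left-hand sides for $k$ and $k+1$ have the
same limit at the end of $\gamma_k$. This limit is $I$ for $k=k_0$. Hence
\begin{equation}\label{eq:online}
\Psi_nK_kE^{-1}=I+\cO(\kappa^{-1/r})\quad\text{on }\ell_k .
\end{equation}
This gives bounded initial values for $\Psi_n^{\pm1}$ at points which stay in a bounded set. Since the $\cA_n$ are locally bounded, a subsequence of $\Psi_n$ converges for $|x|>R_1$ to an invertible
matrix $\Psi^0$. The $G_n^{\pm1}$ converge also inside the circle, so $\Psi^0$ has the background $Y$.

Passing to the limit in (\ref{eq:prenormal}), we see that the equation for $\Psi^0$ has a formal solution $\hat XE_0$. So it has canonical solutions $\Psi^{can}_k\sim\hat XE_0$ in the sectors (\ref{eq:limit}).
Write $\Psi^0K_k=\Psi_k^{can}c_k$. By (\ref{eq:online}), $E_0c_kE_0^{-1}=I+\cO(\kappa^{-1/r})$ at both ends of the line ${\rm Im}\,p=(-1)^{k-1}\kappa$. Thus $c_k$ is
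diagonal, and letting $\kappa\to\infty$ gives $c_k=I$. So $\Psi^0$ solves Problem ${\rm F}_\infty$.
\end{proof}

\section{The Transition $P_6\to P_5$}
\label{sec:P6}
We turn to the first limit of \cite{K}. Consider the traceless system
$$
\frac{d\Psi_6}{dw}=\Big(\frac{A_{06}}w+\frac{A_{t6}}{w-t_6}+\frac{A_{16}}{w-1}\Big)\Psi_6,\qquad
\Psi_6\sim w^{-\Theta_{\infty6}\sigma_3/2}\quad(w\to\infty),
$$
with exponents $\pm\Theta_{j6}/2$, $j=0,t,1,\infty$. As in the definition of the monodromy manifold in \cite{K}, we take $\Theta_{j6}\notin\Z$. The monodromy
matrices, with the base point in the upper half-plane, satisfy $M_\infty M_1M_tM_0=I$. Start from $\Theta_{16}=\Theta_6$ and
$\Theta_{\infty6}=\Theta-\Theta_6$, and let $M_j$ be the monodromy matrices of this initial system. After $n$ elementary Schlesinger transformations we have
$$
\Theta_{16}=-\nu,\qquad\Theta_{\infty6}=\nu+\Theta,\qquad\nu=1/\ve=n-\Theta_6 .
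$$
Even $n$ give the sequence of \cite{K}, where $\Theta$ is called $\Theta_{\infty5}$. Put $t_6=\ve t$ and
$$
\Psi_n(x)=d\,(1-\ve x)^{-\nu/2}\Psi_6(\ve x),\qquad d=(\ve^\Theta e^{\pi i\nu})^{\sigma_3/2},\qquad A_j^n=dA_{j6}d^{-1}\quad(j=0,t).
$$
This is Problem ${\rm F}_n$ with
$$
r=1,\quad f=(1-w)^{-1},\quad\Lambda=\diag(1,0),\quad\theta_1=0,\quad\theta_0=\tfrac12\Theta\sigma_3,\quad M=M_tM_0 .
$$
The background consists of the regular points $0$ and $t$. The curve $\gamma_0$ ends at $w=1$, and $\gamma_1$ ends at $\infty$. The flag $F_1$ is the line spanned by
$e_1=(1,0)^T$, and $F_0$ is the eigenline of $M_1$ with the eigenvalue $e^{-\pi i\Theta_6}$. So transversality means that
\begin{equation}\label{eq:T6}
M_1e_1\ne e^{-\pi i\Theta_6}e_1 .
\end{equation}
This is implied by the first of the hypotheses in \cite{K}, namely $(M_1)_{21}\neq0$. The limiting ODE has
$$
\cA^0=\Lambda+\frac{A_0}x+\frac{A_t}{x-t},\qquad\diag(A_0+A_t)=-\tfrac12\Theta\sigma_3 .
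$$
Up to a scalar gauge and a scaling of $x$, it is the linear system of $P_5$ with $t_5=t$. By the Painlev\'e property \cite{Mi,Ma}, if Problem ${\rm F}_\infty$ is
solvable for one $t$, then it is solvable outside a discrete subset $\Pi$ of the universal covering of $\C\setminus\{0\}$. The sixth transcendent and its
$\tau$-function are given by \cite{JM}
\begin{gather}
\frac{y_6}{t_6}=\frac{(A_0^n)_{12}}{(A_0^n)_{12}+(1-\ve t)(A_t^n)_{12}},\label{eq:y6}\\
\frac d{dt}\ln\tau_6(\ve t)=\frac{\tr A_0^nA_t^n}t+
\frac{\tr\big(\tfrac12(1+\ve\Theta)\sigma_3+\ve A_0^n+\ve A_t^n\big)A_t^n}{1-\ve t}.\label{eq:tau6}
\end{gather}
By an \emph{invariant} we mean a function $u$ of $(\ve,A_0^n,A_t^n)$ which is holomorphic near $(0,A_0,A_t)$ and is unchanged under diagonal conjugation. Examples are
(\ref{eq:tau6}), and (\ref{eq:y6}) where its limit is finite. Its Borel sums are denoted by $u^{[0]}(\ve;K)$ and $u^{[1]}(\ve;K)$. Choose a matrix $\Xi$, polynomial in $M$,
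with $e^{2\pi i\Xi}=e^{\pi i\Theta}M$, and put
$$
g_\pm=I-e^{\pm2\pi i(\nu+\Xi)},\qquad
\varkappa(\nu)=(2\pi)^{-1/2}\,\Gamma(\nu+\Xi)\,e^\nu\nu^{1/2-\nu-\Xi}.
$$

\begin{theorem}\label{th:2}
If {\rm(\ref{eq:T6})} fails, or if Problem ${\rm F}_\infty$ is unsolvable at $t$, then $(A_0^n,A_t^n)$ has no bounded subsequence. Suppose that
{\rm(\ref{eq:T6})} holds and that Problem ${\rm F}_\infty$ is solvable for some $t$. Then:

{\rm1.} For $t\notin\Pi$ and large $n$, the matrices $A_0^n$ and $A_t^n$ exist and equal the Borel sums of
$\hat P(0)A_0\hat P(0)^{-1}$ and $\hat P(t)A_t\hat P(t)^{-1}$. The coefficients of these series are polynomials in $t$ and in the entries of $A_0$, $A_t$.
For $t_0\notin\Pi$ and all $t$, including $t\in\Pi$, the ratio $\tau_6(\ve t)/\tau_6(\ve t_0)$ is also the Borel sum of a power series in $\ve$. All these Borel transforms continue
along every path in $\C\setminus2\pi i\Z$.

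{\rm2.} For every invariant, $u^{[0]}(\ve;K)=u^{[1]}(\ve;g_\pm K)$ in the sector $\pm{\rm Im}\,\nu>0$.

{\rm3.} For every invariant there is a function $H(\ve,h)$, holomorphic near $\ve=0$, $h=I$, where $h$ ranges over the matrices commuting with $M$, such that
\begin{equation}\label{eq:gamma}
u^{[0]}(\ve;K)=H\big(\ve,\varkappa(1/\ve)^{-1}\big).
\end{equation}

{\rm4.} Assume that none of $(A_0)_{12}$, $(A_t)_{12}$, $(A_0+A_t)_{12}$ vanishes identically. Let $\sum y_m(t)\ve^m$ be the series for $y_6/t_6$. If $[M_0,M_t]=0$ or
$[M_1,M_\infty]=0$, this series converges. In all other cases
$$
\limsup_{m\to\infty}|y_m(t)/m!|^{1/m}=\frac1{2\pi}
$$
for all $t$ outside a countable set.
\end{theorem}

\begin{remark}{\rm
For generic monodromy, the ratio of the eigenvalues of $\Gamma(\nu+\Xi)$ can be recognized, after use of the reflection formula, in Jimbo's connection formula \cite{J} and in
the structure constants of the conformal block expansions \cite{LNR}. Equation~(\ref{eq:gamma}) shows that this factor is the only source of divergence, and it
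needs no assumption on $M$.}
\end{remark}

\begin{proof}
The first statement, and the part of assertion 1 concerning $A_0^n$ and $A_t^n$, follow from Theorem~\ref{th:1} and Remark~\ref{rem:func}. For $t\notin\Pi$ the statement about
$\tau_6$ follows by integrating (\ref{eq:tau6}) along a path avoiding $\Pi$. For nonresonant $\ve\in V_l$ the residues of the equation for $\Psi^{[l]}$ solve the
Schlesinger system. By Miwa's theorem \cite{Mi}, $\tau_6(\ve t)$ is holomorphic on the universal covering of $0<|t|<|\nu|$. Apply Cauchy's formula on a small circle around a point of $\Pi$. It carries
boundedness, holomorphy in $(\ve,z)$ and the relation (\ref{eq:bridge}) into the disc. Steps 5 and 6 now apply.

\step{Assertion 2.}
Let $s_0,s_1$ be the off-diagonal entries of $S_0,S_1$. Put $q=e^{-2\pi i\nu}$ and $\tilde q=qe^{-2\pi i\Theta}$. By Proposition~\ref{prop:A1}, the monodromies of
$\Psi^{[0]}$ around the ends of $\Gamma_0$ and $\Gamma_1$ are proportional to
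$$
K_0S_0\diag(q,1)K_0^{-1}\qquad\text{and}\qquad K_1S_1\diag(1,\tilde q)K_1^{-1}.
$$
Their eigenlines different from $F_0$ and $F_1$ are spanned by $K_0(1-q,-s_0q)^T$ and $K_1(-s_1\tilde q,1-\tilde q)^T$. By (\ref{eq:frames}),
$K_0^{-1}M^{-1}K_0=S_0S_1e^{\pi i\Theta\sigma_3}$. Therefore
$$
g_-K_0=K_0\big(I-S_0S_1\diag(q,\tilde q)\big),
$$
and the two vectors above are exactly the columns of this matrix. Thus the second eigenline along $\Gamma_k$ is $g_-F_{k-1}$. It also equals $g_+F_{k+1}$, since
$F_{k-1}=MF_{k+1}$ and $g_-M$ is proportional to $g_+$.

In the other sector the curve $\Gamma_k$ has the number $k-1$ if ${\rm Im}\,\nu<0$, and $k+1$ if ${\rm Im}\,\nu>0$. By Proposition~\ref{prop:A1}, the function $\Psi^{[0]}$ has there the frames
$g_\pm K$. A common diagonal right factor of the frames only multiplies the normalized solution by a diagonal matrix on the left. It does not affect $u$. Assertion 2 follows from the
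uniqueness in Step~3.

\step{Assertion 3.}
Put $\tilde\varkappa=(2\pi)^{1/2}\,\Gamma(1-\nu-\Xi)^{-1}e^\nu(-\nu)^{1/2-\nu-\Xi}$. By Stirling's formula, $\varkappa\to I$ in $V_0$ and $\tilde\varkappa\to I$ in $V_1$. The
reflection formula gives $\tilde\varkappa=g_\pm\varkappa$ for $\pm{\rm Im}\,\nu>0$. If $h$ commutes with $M$, then $hK$ are again frames. By assertion 2, the functions
$$
u^{[0]}(\ve;h\varkappa K)\qquad\text{and}\qquad u^{[1]}(\ve;h\tilde\varkappa K)
$$
agree on both overlaps. They define a bounded holomorphic function $H(\ve,h)$ for small $\ve\ne0$, and its singularity at $\ve=0$ is removable. Put $h=\varkappa^{-1}$.

\step{Assertion 4.}
If $[M_0,M_t]=0$, then $g_\pm$ commutes with $M_0$ and $M_t$. The solution with the frames $g_\pm K$ is then $\Psi^{[1]}g_\pm^{-1}$, and it satisfies the same ODE. If
$[M_1,M_\infty]=0$, then $g_\pm$ preserves all $F_k$, so $g_\pm K$ differs from $K$ by a diagonal factor. In both cases $u^{[0]}=u^{[1]}$ on both overlaps, and the series converges.

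Now let both commutators be nonzero. Let a dot denote the derivative at $q=0$ of the solution of Problem ${\rm F}_\infty$ with the frames $(I-qe^{-\pi i\Theta}M^{-1})K$. We claim that
$\dot y_0\not\equiv0$. The isomonodromy equations are $dA_0/dt=[A_t,A_0]/t$ and $d(A_0+A_t)/dt=[\Lambda,A_t]$. For $y_0=(A_0)_{12}/(A_0+A_t)_{12}$ they give
$$
t\frac{dy_0}{dt}=-2(A_0)_{11}-\Theta y_0-ty_0(1-y_0).
$$
So $y_0$ and its derivative determine rationally the diagonals of $A_0$ and $A_t$, and the ratio of their $(1,2)$ entries. Since the determinants are fixed, they determine
the pair up to a diagonal conjugation.

Suppose that $\dot y_0\equiv0$. At a generic $t$ we then have $\dot\cA^0=[\delta,\cA^0]$ with a constant diagonal matrix $\delta$. Hence $\dot\Psi^0=\delta\Psi^0+\Psi^0c$, where $c$ is constant
and commutes with $M_0$ and $M_t$. As these two $2\times2$ matrices do not commute, $c$ is scalar. Differentiating (\ref{eq:limit}), we see that $E_0K_0^{-1}M^{-1}K_0E_0^{-1}$ is
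bounded in a sector of opening greater than $\pi$. So $S_0S_1$ is diagonal, which means that $S_0=S_1=I$. Then $M_1$ and $M_\infty$ commute, a contradiction.

By assertion 2, the two Borel sums of $y_6/t_6$ differ on the ray $\arg\nu=-\pi/2$ by $e^{-2\pi|\nu|}(\dot y_0(t)+o(1))$. If the Borel transform converged in a disc of radius greater than $2\pi$,
we could let the two Laplace contours coincide beyond the point $2\pi i$. The difference would then be $o(e^{-2\pi|\nu|})$. So the radius is exactly $2\pi$ wherever $\dot y_0(t)\ne0$.
\end{proof}

\appendix
\section{Appendix}
Here we prove the statements about monodromy used above. We fix $l$ and $\ve\in V_l$, and use the curves $\Gamma_k$ of Step 1. Only the monodromy representation of $\Psi$ is
involved. Let $\Gamma_k$ end at $x_j$, and let ${\cal M}_k$ be the monodromy along the positive loop around $x_j$ which is reached by $\Gamma_k$. Recall that the sign of $m_j$ is
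$-(-1)^{k+l}$, and that $q=\exp(-2\pi i(-1)^l\nu)$.

\begin{proposition}\label{prop:A1}
{\rm(i)} Let $\Psi$ have the frames $K$. Let $\Gamma_{k_1},\dots,\Gamma_{k_d}=\Gamma_k$ be the curves met successively on going around $x_j$ from $\Gamma_k$. Then
\begin{equation}\label{eq:Q}
K_k^{-1}{\cal M}_kK_k=e^{2\pi iL_j}Q_k,\qquad Q_k=(\Delta_d^{-1}S_{k_d}\Delta_d)\cdots(\Delta_1^{-1}S_{k_1}\Delta_1)\in U_k,
\end{equation}
where the $\Delta_i$ are diagonal and $\Delta_d=e^{2\pi iL_j}$. Conjugation by $\Delta_i$ multiplies the off-diagonal entry $(a,b)$ by $q^{\mu_i|\lambda_a-\lambda_b|}$ and by a nonzero constant
independent of $\ve$. The $\mu_i$ are integers, and $0<\mu_1<\dots<\mu_d=|m_j|$.

{\rm(ii)} Conversely, let an invariant flag be given at each $x_j$, and let $F_k$ be its transport along $\Gamma_k$. Suppose that ${\cal M}_k$, written in a basis adapted to $F_k$, lies in
$e^{2\pi iL_j}U_k$, and that consecutive flags are transversal. Then $\Psi$ has frames $K$ with $F_k=K_kB_k$. They are determined by the flags up to a common diagonal right factor.
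\end{proposition}

\begin{proof}
(i) In each strip $X=\Psi K_kE^{-1}$ is a single well-defined function. Start in $\Omega_k$, where $\Psi K_k=XE$, and continue $\Psi$ and $E$ along the loop. We cross $\Gamma_{k_i}$ from the side of
$\Omega_{k_i+1}$ to the side of $\Omega_{k_i}$. Let $E_{(i)}$ be the branch of $E$ continued along $\Gamma_{k_i}$. The branch continued along the loop is $E_{(i)}\Delta_i$, where $\Delta_i$ is a
multiplier of $E$. Since $X_{before}=X_{after}E_{(i)}S_{k_i}E_{(i)}^{-1}$, each crossing inserts the factor $\Delta_i^{-1}S_{k_i}\Delta_i$ immediately to the right of $XE$. All $k_i$ have the parity of $k$. This
gives (\ref{eq:Q}).

Along the loop $\arg f_\ve$ is monotone, with total increment $2\pi m_j$. So $\Delta_i$ is a constant diagonal matrix times $\exp(2\pi i\,{\rm sign}(m_j)\mu_i\nu\Lambda)$, with
$\mu_i$ as stated. For an off-diagonal position $(a,b)$ of $U_k$ the sign of $\lambda_a-\lambda_b$ is $-(-1)^k$. The product of the two signs is $(-1)^l$, which gives the stated power of $q$.

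(ii) In each strip the flags of its two ends split the space of columns $\Psi v$ into $N$ numbered lines. The $a$-th lines on the two sides of $\Gamma_k$ are both isomorphic to the $a$-th
quotient of $F_k$, and we identify them. This produces $N$ local systems of rank one on $\cal D$. Around each $x_j$ they have the same multipliers as the entries of $E$, and these loops
generate $\pi_1({\cal D})$. So they are isomorphic to the local systems generated by the entries of $E$. Let the columns of $\Psi K_k$ be the sections which correspond to the branch of $E$ in
$\Omega_k$. Then $\Psi K_kE^{-1}$ does not depend on the sector through which the strip is entered, and (\ref{eq:frames}) holds.

Finally, $K_k$ is adapted to $F_{k-1}$ and to $F_k$, so it is unique up to a diagonal factor. The condition $S_k\in U_k$ makes these factors equal.
\end{proof}

If $\ve$ is nonresonant, there is a unique $J_k\in U_k$ such that $K_kJ_k$ is an eigenbasis of ${\cal M}_k$. Indeed, the equation $Q_kJ_k=e^{-2\pi iL_j}J_ke^{2\pi iL_j}$ reads
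\begin{equation}\label{eq:J}
\big(1-c_{ab}\,q^{|m_j||\lambda_a-\lambda_b|}\big)(J_k)_{ab}=-\big((Q_k-I)J_k\big)_{ab},\qquad c_{ab}=e^{2\pi i((\theta_j)_{bb}-(\theta_j)_{aa})},
\end{equation}
and it is solved by induction on $|a-b|$. Since $Q_k$ is a polynomial in $q$ with $Q_k(0)=I$, the matrix $J_k$ is rational in $q$, and $J_k(0)=I$.

\begin{proposition}\label{prop:A2}
Let $\ve\in V_l\cap V_{l+1}$, with $q$ small. Let $\Psi$ have the frames $K$ for the index $l$, and let $\Gamma_{k_*}$ end at $x_0$. Then for the index $l+1$ the function $\Psi$ has unique
frames $K'=\cR_l(q,K)$ such that
\begin{equation}\label{eq:R}
K'_{k-1}B_{k-1}=K_kJ_kB_{k-1}\quad(k\in\Z),\qquad K'_{k_*}\in K_{k_*}J_{k_*}U_{k_*-1}.
\end{equation}
The map $\cR_l$ is rational in $(q,K)$ and regular at $q=0$, and $\cR_l(0,K)=K$. The conditions {\rm(\ref{eq:local})} for $(l,K)$ and for $(l+1,K')$ coincide. If $\Psi$ has the same frames $K$ for both
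indices, for an open set of $\ve$, then all $S_k=I$.
\end{proposition}

\begin{proof}
The curve $\Gamma_k$ for the index $l$ and the curve $\Gamma_{k-1}$ for the index $l+1$ both deform into $\gamma_{k+l}$. In the nonresonant case an invariant flag is determined by the order of the
eigenvalues. So the only flags which satisfy the eigenvalue condition of Proposition~\ref{prop:A1}(ii) for the index $l+1$ are $F'_{k-1}=K_kJ_kB_{k-1}$.

At $q=0$ these flags equal $K_kB_{k-1}=F_{k-1}$. Hence consecutive ones are transversal for small $q$, and Proposition~\ref{prop:A1}(ii) gives $K'$. The second condition in (\ref{eq:R}) fixes the diagonal factor. The
matrices $K'_k$ are obtained from the $K_kJ_k$ by Gauss decompositions, which are regular at $q=0$ and give $K_k$ there. Equations (\ref{eq:frames}) for $K'$ hold identically in $q$ by analytic
continuation.

The eigenbases in (\ref{eq:local}) for the two indices are ordered in the same way, so they differ by diagonal factors. Along $\Gamma_{k_*}$ they also differ by an element of $U_{k_*-1}$, by (\ref{eq:R}). Hence they
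coincide there, and so do the normalizations.

If $K$ serves for both indices, then $F'_{k-1}=F_{k-1}$. So $J_k\in U_k\cap B_{k-1}=\{I\}$, and $Q_k=I$ identically in $q$. Suppose that some $S_{k_i}\ne I$. Among the nonzero off-diagonal entries of
$S_{k_1},\dots,S_{k_d}$ choose one with the least $|a-b|$. By (\ref{eq:Q}),
$$
(Q_k)_{ab}=\sum_ic_i\,(S_{k_i})_{ab}\,q^{\mu_i|\lambda_a-\lambda_b|},\qquad c_i\ne0 .
$$
The exponents are distinct, so this polynomial is not zero. This is a contradiction.
\end{proof}

\end{document}
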